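# A counterexample to Thiagarajan's conjecture from the Chinese remainder theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalopin and Chepoi constructed a regular event structure with bounded ♮-cliques and no regular nice labeling. This refuted conjectures of Thiagarajan and of Badouel, Darondeau and Raoult. We give a short proof whose only outside ingredient is the Chinese remainder theorem. Two concurrent processes choose residues modulo growing powers of 2 and of 3, and they may stop whenever the combined residue is at least half the modulus. A second short example is strongly regular, like the original one. The first example is not, which answers a question of Chalopin and Chepoi.

## 1. Introduction

Thiagarajan [11] conjectured that every regular event structure is the unfolding of a finite 1-safe Petri net. Badouel, Darondeau and Raoult [1] conjectured that the domain of every regular event structure with bounded ♮-cliques is recognizable by a finite trace automaton. Each conclusion implies that the event structure has a regular nice labeling (see [11, Theorem 1] and [7, Section 5]). Positive results are known for conflict-free event structures [8], for context-free domains [1], and for domains arising from finite special cube complexes [4]. In general both conjectures are false.

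**Theorem 1** (Chalopin and Chepoi [4, Theorem 6.5 and Proposition 6.6]). *There is a regular event structure with bounded ♮-cliques that has no regular nice labeling.*

**The previous proof.** The simplest proof known to me is the original one. It starts from Wise's complex with six squares [12], subdivides it, and attaches paths of five different lengths. An event structure is then extracted from the universal cover, using Gromov's link criterion and the correspondences between CAT(0) cube complexes, median graphs and event domains. The required aperiodicity is imported from Wise's period-doubling theorem [12, Proposition 5.9].

The resulting example is two-dimensional and strongly regular. It has index at most 27, degree 5, and ♮-cliques of size at most 11. The further counterexamples to Thiagarajan's conjecture in [4, Section 7] rely on 4-way deterministic aperiodic tile sets.

**What is new.**

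1. Sections 3 and 4 give a complete proof of Theorem 1 without cube complexes, median graphs, coverings or tilings. Regularity comes down to one inequality, and Wise's theorem is replaced by the fact that a long interval contains a multiple of a given integer. The example is two-dimensional. It has index 3, degree 6, and ♮-cliques of size at most 6.
2. Section 5 gives a second example, independent of the first, which is also strongly regular. One standard fact about square complexes is used there, only to verify that additional property.
3. Section 6 shows that the first example is not strongly regular. So regular event structures need not be strongly regular, which answers [4, Question 8.1].

**Credit.** I keep the outline of [4]: take two concurrent trees, make a pattern visible by adding dead-end events, and use niceness to control isomorphisms of residuals. The clique count also follows [4]. The arithmetic of Section 4 is that of the Baumslag–Solitar automata of Bartholdi and Šunić [2]. Section 5 uses the idea of obtaining bireversible automata from rational power series [3, 10], and square complexes from such automata [6]. No result of these papers is used in the proofs.

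## 2. Definitions

We use the definitions of [4]. An *event structure* $\mathcal E=(E,\le,\#)$ consists of a partial order in which every event has finitely many predecessors, and an irreflexive symmetric *conflict* relation. Conflict is inherited: $e\mathrel\# e'\le e''$ implies $e\mathrel\# e''$. Two events are *concurrent* if they are incomparable and not in conflict. The structure is *two-dimensional* if no three events are pairwise concurrent.

A *configuration* is a finite, downward closed, conflict-free set of events. An event $e\notin c$ is *enabled* at a configuration $c$ if $c\cup\{e\}$ is a configuration. We write $\operatorname{en}c$ for the set of these events. The *degree* of $\mathcal E$ is $\sup_c|\operatorname{en}c|$. Two distinct events are *co-initial* if they are enabled at a common configuration. They are in *minimal conflict* if they are co-initial and in conflict.

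The *residual* $\mathcal E\setminus c$ is the restriction of $\mathcal E$ to the events that are neither in $c$ nor in conflict with an event of $c$. The events enabled at a configuration $d$ of the residual are those enabled at $c\cup d$ in $\mathcal E$. The *index* of $\mathcal E$ is the number of its residuals up to isomorphism. We call $\mathcal E$ *regular* if its degree and index are finite.

A labeling of the events by a finite alphabet is *nice* if co-initial events have different labels. It is *regular* if there are finitely many residuals up to label-preserving isomorphism.

Finally, ♮ is the least symmetric relation on distinct events such that $e_1\mathrel\natural e_2$ in each of these cases:

- (i) $e_1$ and $e_2$ are concurrent;
- (ii) $e_1$ and $e_2$ are in minimal conflict;
- (iii) some event $e_3$, co-initial with $e_1$ and with $e_2$ at two different configurations, is concurrent with $e_1$ and in minimal conflict with $e_2$.

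A *♮-clique* is a set of pairwise ♮-related events.

## 3. Two trees and a set of stops

Let $S$ and $T$ be rooted trees in which every node has $p$ and $q$ children, respectively. We regard them as disjoint, order each with its root at the bottom, and write $o$ for either root. For $(u,v)\in S\times T$, let $[u,v]$ be the set of non-root nodes $x$ with $x\le u$ in $S$ or $x\le v$ in $T$.

Given a set $M\subseteq S\times T$ of *marked* pairs, define $\mathcal E(M)$ as follows.

- The events are the non-root nodes of $S$ and $T$, called *moves*, together with one *stop* $s_{u,v}$ for each $(u,v)\in M$.
- The order consists of the two tree orders and the relations $e<s_{u,v}$ for $e\in[u,v]$.
- Incomparable events are in conflict, unless one is a move of $S$ and the other is a move of $T$.

Two events are not in conflict exactly when they lie together in one of the sets

$$[u,v]\quad\text{with }(u,v)\in S\times T,\qquad\quad [u,v]\cup\{s_{u,v}\}\quad\text{with }(u,v)\in M. \tag{1}$$

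These sets are downward closed. Hence conflict is inherited, and $\mathcal E(M)$ is an event structure.

The sets (1) are all its configurations. Indeed, a configuration meets each tree in a chain, and if it contains a stop, then all its other events lie below that stop. Nothing is enabled after a stop. The events enabled at $[u,v]$ are the children of $u$, the children of $v$, and $s_{u,v}$ if it exists. In particular,

$$|\operatorname{en}[u,v]|=\begin{cases}p+q+1&\text{if }(u,v)\in M,\\ p+q&\text{otherwise.}\end{cases} \tag{2}$$

Let $S_u$ and $T_v$ be the subtrees rooted at $u$ and $v$. The *pattern* at $(u,v)$ is the triple $(S_u,T_v,M\cap(S_u\times T_v))$. Two patterns are isomorphic if a pair of tree isomorphisms carries one marked set onto the other. The *row* of $u\in S$ is the set $\{v\in T:(u,v)\in M\}$.

**Lemma 2.**

- (a) *$\mathcal E(M)$ is two-dimensional. Its degree and the sizes of its ♮-cliques are at most $p+q+1$.*
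- (b) *If $M$ has at most $k$ patterns up to isomorphism, then $\mathcal E(M)$ has index at most $k+1$.*
- (c) *If $M$ has infinitely many distinct rows, then $\mathcal E(M)$ has no regular nice labeling.*

*Proof.* (a) Concurrent events are moves of different trees, so $\mathcal E(M)$ is two-dimensional. The degree bound follows from (2).

There are three kinds of events: moves of $S$, moves of $T$, and stops. Case (i) of ♮ relates only events of different kinds. So does case (iii): there $e_1$ and $e_3$ are moves of different trees, and $e_2$, being in conflict with $e_3$, is not a move of the tree containing $e_1$. Thus ♮-related events of the same kind are co-initial. Co-initial moves of one tree are siblings, and two stops are never co-initial. A ♮-clique therefore contains at most $p$ moves of $S$, at most $q$ moves of $T$, and at most one stop.

(b) The residual at $[u,v]$ is the event structure built from the pattern at $(u,v)$. The residual after a stop is empty.

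(c) Suppose there is a regular nice labeling. By the pigeonhole principle, there are nodes $u,u'$ with different rows and a label-preserving isomorphism

$$f:\mathcal E(M)\setminus[u,o]\longrightarrow\mathcal E(M)\setminus[u',o].$$

Both residuals contain all moves of $T$. We show by induction on the depth of $v\in T$ that $f$ fixes every event of $[o,v]$. This is vacuous for $v=o$. If it holds for $v$, then

$$f(\operatorname{en}[u,v])=\operatorname{en}[u',v].$$

For a child $w$ of $v$, the events $w$ and $f(w)$ are then both enabled at $[u',v]$ and have the same label. Niceness gives $f(w)=w$, which completes the induction.

So the displayed equality holds for every $v$. By (2), $u$ and $u'$ have the same row, a contradiction. ∎

It remains to find a set $M$ with finitely many patterns and infinitely many rows.

## 4. Proof of Theorem 1

Let $S$ be the binary tree of residue classes $a+2^m\mathbb Z$, and let $T$ be the ternary tree of residue classes $b+3^n\mathbb Z$. Here $m,n\ge0$, and both trees are ordered by reverse inclusion. For $N=2^m3^n$ and $r\in\mathbb Z$, put

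$$\langle r,N\rangle=(r+2^m\mathbb Z,\ r+3^n\mathbb Z)\in S\times T.$$

By the Chinese remainder theorem, every pair in $S\times T$ is uniquely of this form with $0\le r<N$. Mark the upper half of the residues:

$$M=\{\langle r,N\rangle:\ N/2\le r<N\}.$$

**There are at most two patterns.** Fix $(u,v)=\langle r,N\rangle$ with $0\le r<N=2^m3^n$. We have $r+Nt\equiv r+Nt'\pmod{2^{m+i}}$ if and only if $t\equiv t'\pmod{2^i}$, and likewise for powers of 3. Hence the maps

$$t+2^i\mathbb Z\mapsto r+Nt+2^{m+i}\mathbb Z,\qquad t+3^j\mathbb Z\mapsto r+Nt+3^{n+j}\mathbb Z$$

are tree isomorphisms $S\to S_u$ and $T\to T_v$. Together they send $\langle t,K\rangle$, where $0\le t<K$, to $\langle r+Nt,NK\rangle$, where $0\le r+Nt<NK$. Since $K-2t$ is an integer,

$$\langle r+Nt,NK\rangle\in M\iff \frac{2r}{N}\ge K-2t\iff\Big\lfloor\frac{2r}{N}\Big\rfloor\ge K-2t. \tag{3}$$

So, up to isomorphism, the pattern at $(u,v)$ depends only on $\lfloor 2r/N\rfloor\in\{0,1\}$.

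**There are infinitely many rows.** We show that the nodes $2^m\mathbb Z$ have pairwise different rows. Let $m<m'$. Choose $n$ so large that, with $N=2^m3^n$, the interval $[N/2,N)$ contains a multiple $r$ of $2^{m'}$. Put $v=r+3^n\mathbb Z$ and $N'=2^{m'}3^n$. Then $N/2\le r<N\le N'/2$, so

$$(2^m\mathbb Z,v)=\langle r,N\rangle\in M,\qquad (2^{m'}\mathbb Z,v)=\langle r,N'\rangle\notin M.$$

By Lemma 2, $\mathcal E(M)$ has degree at most 6 and index at most 3, so it is regular. Its ♮-cliques have size at most 6, and it has no regular nice labeling. This proves Theorem 1. ∎

The degree and index are exactly 6 and 3, since there are configurations with 0, 5 and 6 enabled events.

## 5. A strongly regular example

A *directed NPC complex* is a connected cube complex whose vertex links are flag simplicial complexes, with its edges oriented so that opposite sides of each square point the same way. The *filter* of a vertex $x$ in its universal cover is the set of vertices reachable from $x$ by directed paths, ordered by reachability. An event structure is *strongly regular* [4] if its poset of configurations is isomorphic to such a filter for some finite directed NPC complex.

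**Theorem 3.** *There is a two-dimensional, strongly regular event structure with no regular nice labeling. It has index at most 4, degree 7, and ♮-cliques of size at most 7.*

*Proof.* Let $S$ and $T$ be two copies of the tree of finite words over $\mathbb F_3$, rooted at the empty word $o$. For $c\in\mathbb F_3$, define $\chi_c:S\times T\to\mathbb F_3$ by the Delannoy recurrence

$$\begin{gathered}\chi_c(o,o)=c,\qquad\chi_c(ua,o)=a,\qquad\chi_c(o,vb)=b,\\ \chi_c(ua,vb)=\chi_c(u,v)+\chi_c(ua,v)+\chi_c(u,vb),\end{gathered} \tag{4}$$

where $u,v$ are words and $a,b$ are letters. Put $\chi=\chi_0$ and $M'=\chi^{-1}(0)$. By Lemma 2, it suffices to check the following three properties.

**There are at most three patterns.** By induction on $v$, the difference $\chi(ua,v)-a$ does not depend on $a$. So $a\mapsto\chi(ua,v)$ is a permutation of $\mathbb F_3$, and by symmetry so is $b\mapsto\chi(u,vb)$.

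Fix $(u,v)$. Rename each node $ua_1\cdots a_i$ of $S_u$ by the word

$$\chi(ua_1,v)\ \chi(ua_1a_2,v)\ \cdots\ \chi(ua_1\cdots a_i,v),$$

and rename the nodes of $T_v$ symmetrically. By the permutation property, these renamings are tree isomorphisms $S_u\to S$ and $T_v\to T$. In the new names, the restriction of $\chi$ to $S_u\times T_v$ satisfies (4) with $c=\chi(u,v)$. So the pattern at $(u,v)$ depends only on $\chi(u,v)$, up to isomorphism.

**There are infinitely many rows.** For an infinite word $b_1b_2\cdots$, put

$$F_i=\sum_{j\ge1}\chi(0^i,b_1\cdots b_j)\,y^j\in\mathbb F_3[[y]].$$

Since $\chi(0^i,o)=0$ for all $i$, the recurrence gives $(1-y)F_{i+1}=(1+y)F_i$. Thus $F_i=G^iF_0$, where $G=(1+y)/(1-y)$. The series $F_0=\sum_j b_jy^j$ can be any series with zero constant term.

Given $m\ge0$ and $k\ge1$, choose $F_0=yG^{-m}$. Then $F_m=y$ and $F_{m+k}=yG^k$. The series $G^k$ has constant term 1. It is not equal to 1, because the polynomials $(1+y)^k$ and $(1-y)^k$ differ at $y=1$. So some coefficient vanishes in $F_m$ but not in $F_{m+k}$. Hence $0^m$ and $0^{m+k}$ have different rows.

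**$\mathcal E(M')$ is strongly regular.** Let $Y$ have vertex set $\mathbb F_3$. For each ordered pair $(\alpha,\beta)$, including $\alpha=\beta$, give it one horizontal and one vertical edge $\alpha\to\beta$. For each solution of $\delta=\alpha+\beta+\gamma$, attach a square with horizontal sides $\alpha\to\beta$, $\gamma\to\delta$ and vertical sides $\alpha\to\gamma$, $\beta\to\delta$.

Any three of $\alpha,\beta,\gamma,\delta$ can be chosen freely and determine the fourth. So at every vertex, each horizontal edge-end and each vertical edge-end span exactly one corner of a square, and the link is $K_{6,6}$. The universal cover of a vertical–horizontal square complex with complete bipartite links is the product of a horizontal tree and a vertical tree [12, Theorem 3.8].

Opposite sides of squares point the same way, so the orientation of the cover comes from its two factors. The filter of a vertex $x$ over $0$ is therefore a product of two rooted ternary trees. In each of the two trees through $x$, the children of a node project to the three distinct vertices of $Y$. Name each node by the word of projections along the path from $x$ to it, omitting $x$ itself. This identifies the filter with $S\times T$. The projection to $Y$ satisfies (4) with $c=0$, so it equals $\chi$.

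Now attach to $Y$ one pendant edge leaving the vertex $0$. The result is still a finite directed NPC complex. The filter of $x$ gains one pendant edge at each pair in $M'$. By (1), it is now the poset of configurations of $\mathcal E(M')$. ∎

**Remark.** The first two steps also work over $\mathbb F_2$ with Pascal's rule $\chi_c(ua,vb)=\chi_c(ua,v)+\chi_c(u,vb)$, for which $G=1/(1-y)$. This gives an example for Theorem 1 with index 3, degree 5, and ♮-cliques of size at most 5.

## 6. Regular does not imply strongly regular

**Theorem 4.** *The regular event structure $\mathcal E(M)$ of Section 4 is not strongly regular.*

We use three standard facts about the universal cover $X$ of a directed NPC complex with $k$ vertices.

- Deck transformations preserve edge directions and act freely on the vertices, with $k$ orbits.
- The 1-skeleton of $X$ is a median graph [5], so two distinct vertices have at most two common neighbours. Thus three corners of a square determine the fourth.
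- All edges dual to a hyperplane point into the same halfspace. A directed path therefore crosses each hyperplane at most once, and so is a geodesic [9]. Consequently, the Hasse diagram of a filter is the directed subgraph of $X$ induced on it.

*Proof.* Suppose that the poset of configurations of $\mathcal E(M)$ is a filter in such an $X$. Identify each pair $(u,v)$ with the vertex $[u,v]$. By (2), the unmarked pairs are exactly the vertices of the filter with out-degree 5.

*Claim. Let $0\le r,r'<N/2$. If a deck transformation $g$ sends $\langle r,N\rangle$ to $\langle r',N\rangle$, then it sends $\langle r,KN\rangle$ to $\langle r',KN\rangle$ for $K=2,3$.*

There are six squares with source $\langle r,N\rangle$, one for each choice of an enabled move in each tree. They are indexed by $t\in\{0,\dots,5\}$, and their other corners are $\langle r+Nt,KN\rangle$ for $K=2,3,6$. By (3), such a corner is unmarked if and only if $(t\bmod K)<K/2$. This holds for all three values of $K$ exactly when $t=0$.

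The same is true for $r'$. Since $g$ preserves out-degrees, it maps the square with $t=0$ to the square with $t=0$. It cannot exchange the two sides at the source, because the edge to $\langle r,2N\rangle$ lies in three of the six squares, while the edge to $\langle r,3N\rangle$ lies in two. This proves the claim.

Choose $n$ with $2^n>2k^2$. By the pigeonhole principle, there are distinct $r,r'\in\{0,\dots,k^2\}$ and deck transformations $g,h$ with

$$g\langle r,2^n\rangle=\langle r',2^n\rangle,\qquad h\langle r,3^n\rangle=\langle r',3^n\rangle.$$

For $0\le i,j\le n$, put $x_{i,j}=\langle r,2^i3^j\rangle$ and $x'_{i,j}=\langle r',2^i3^j\rangle$. Repeated use of the claim gives $gx_{n,j}=x'_{n,j}$ and $hx_{i,n}=x'_{i,n}$. In particular, $g$ and $h$ agree at $x_{n,n}$, so $g=h$.

Three corners of a square determine the fourth, so downward induction on $i+j$ gives $gx_{i,j}=x'_{i,j}$ for all $i,j$. But $x_{0,0}=x'_{0,0}$, so $g$ is the identity. Then $r\equiv r'\pmod{2^n}$, a contradiction. ∎
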